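\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SFH}{SFH}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}

\begin{document}

\title{On knots of minimal and next-to-minimal sutured Floer rank}
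\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binns showed that, subject to a homological hypothesis, a knot in a balanced sutured manifold whose exterior has the least possible sutured Floer rank is Floer simple in a closed summand. We give a sharp lower bound for the amount by which the rank exceeds this minimum. Using it, we classify the knots of minimal and of next-to-minimal rank, with no homological hypothesis. The latter are the cores of surgeries on horizontal curves in product sutured manifolds. For homologically essential knots, the Floer homology of the ambient manifold has to be twisted by the class of the knot; we show that the untwisted statement is false. We also bound the growth of link Floer homology when a component is added to a link in $S^3$.
\end{abstract}

\maketitle

The knot Floer homology of a rationally null-homologous knot $K$ in a closed $3$-manifold $M$ has rank at least that of $\HF(M)$~\cite{OSknot,Ras}. When the two ranks agree, $K$ is called \emph{Floer simple}. Juh\'asz' sutured Floer homology~\cite{Juh06} satisfies a similar bound. Let $K$ be a knot in a connected balanced sutured manifold $(Y,\gamma)$. Let $(Y(K),\gamma(K))$ be its exterior, with two meridional sutures on the new boundary torus $\partial_K$. If $[K]=0\in H_1(Y,\partial Y;\Q)$, then
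\begin{equation}\label{eq:basic}
\rank\SFH(Y(K),\gamma(K))\geq 2\rank\SFH(Y,\gamma).
\end{equation}
Binns proved that if the two sides are equal and non-zero, then $K$ is a Floer simple knot in a closed connected summand of $Y$~\cite{Bin}. This followed an instanton theorem of Li-Xie-Zhang, which has a stronger hypothesis on the fundamental group~\cite[Theorem 1.4]{LXZ}. Chen has since applied Binns' theorem to closed irreducible manifolds with non-zero Thurston norm~\cite{Chen}. These results concern the case of equality. In this paper we ask how large the difference in~\eqref{eq:basic} must be otherwise, which knots come closest to equality, and what happens if $[K]\neq0$.

We take coefficients in $\F=\Z/2$. A class $\zeta\in H_1(Y,\partial Y)$ determines a twisted sutured Floer homology group $\SFH_\zeta(Y,\gamma)$, which is a vector space over $\F(t)$; see Section~\ref{sec:review}. Define the \emph{excess} of an arbitrary knot $K$ by
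\[
e(K):=\rank\SFH(Y(K),\gamma(K))-2\rank\SFH_{[K]}(Y,\gamma).
\]
If $[K]=0\in H_1(Y,\partial Y;\Q)$, the twisting has no effect and $e(K)$ is the difference of the two sides of~\eqref{eq:basic}.

Let $F$ be a compact connected oriented surface with non-empty boundary, and let $c\subset F$ be a simple closed curve that does not bound a disk. Perform Dehn surgery on $c\times\{\frac12\}$ in the product sutured manifold $F\times I$, along any slope other than the framing given by $F\times\{\frac12\}$. The trivial surgery is allowed. We call the core of the surgery torus a \emph{horizontal core} in the resulting sutured manifold. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be any knot in a connected balanced sutured manifold $(Y,\gamma)$ with $\SFH(Y(K),\gamma(K))\neq0$. Then $e(K)$ is a non-negative even integer, and:
\begin{enumerate}
\item $e(K)=0$ if and only if $(Y,\gamma)=M\#(Y',\gamma)$, where $M$ is closed and $K$ is a rationally null-homologous Floer simple knot in $M$.
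\item $e(K)=2$ if and only if $(Y,\gamma)=Z\#(Y',\gamma)$, where $Z$ is closed, $\rank\HF(Z)=1$, and $K$ is a horizontal core in $(Y',\gamma)$.
\end{enumerate}
\end{theorem}

Part (1) contains Binns' theorem, which is not used in the proof. As in~\cite{Bin}, we do not attempt to classify Floer simple knots in closed manifolds. Part (2) involves no such unclassified family of knots. The case $e(K)=4$ would, since it includes every null-homologous knot with $\rank\HFK(M,K)=\rank\HF(M)+2$, viewed in a punctured copy of $M$.

The twisting in the definition of $e(K)$ cannot be omitted:

\begin{proposition}\label{prop:counter}
There is a knot $K$ in a balanced sutured manifold $(Y,\gamma)$ such that $Y(K)$ is irreducible and $\rank\SFH(Y(K),\gamma(K))=2\rank\SFH(Y,\gamma)=24$. In particular, Binns' theorem is false if its homological hypothesis is simply deleted.
\end{proposition}

Theorem~\ref{thm:main} is deduced from a quantitative form of~\eqref{eq:basic}.

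\begin{theorem}\label{thm:bound}
Let $K$ be any knot in a connected balanced sutured manifold $(Y,\gamma)$. Let $\zeta\in H_1(Y(K),\partial Y(K))$ have odd intersection number with $\partial_K$; for instance, $\zeta$ may be an arc from $\partial_K$ to $\partial Y$. Then
\[
e(K)\geq\tfrac12\rank\SFH_\zeta(Y(K),\gamma(K)).
\]
\end{theorem}

One consequence is a bound that depends only on the ambient manifold. Let $d(Y,\gamma)$ be the dimension of the sutured Floer polytope~\cite{Juh10}, that is, the dimension of the real affine span of the $\spinc$ structures supporting $\SFH(Y,\gamma)$. Juh\'asz showed that $d(Y,\gamma)=b_1(Y)$ if $H_2(Y)=0$ and $(Y,\gamma)$ is taut, reduced and horizontally prime.

\begin{theorem}\label{thm:polytope}
Let $(Y,\gamma)$ be a connected balanced sutured manifold in which every closed connected surface separates, and suppose $\SFH(Y,\gamma)\neq0$. Then every knot $K\subset Y$ with irreducible exterior satisfies $e(K)\geq 2d(Y,\gamma)$.
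\end{theorem}

Theorems~\ref{thm:bound} and~\ref{thm:polytope} are both sharp for every positive even value of $e(K)$; see Remark~\ref{rem:sharp}.

Finally, we give applications to links in $S^3$. Write $\|\Delta_L\|$ for the sum of the absolute values of the coefficients of the multivariable Alexander polynomial of $L$.

\begin{corollary}\label{cor:links}
Let $K$ be a component of a non-split link $L\subset S^3$ with $n\geq2$ components. Then
\[
\rank\HFL(L)-2\rank\HFL(L\setminus K)\geq 2^{n-1}\|\Delta_L\|.
\]
Unless $L$ is the Hopf link, the left-hand side is also at least $2^n$.
\end{corollary}

\begin{corollary}\label{cor:sublinks}
Let $L\subset S^3$ be an $n$-component link and let $L'$ be a sublink with $m\geq1$ components. If
\[
\rank\HFL(L)<2^{n-m}\rank\HFL(L')+2^n,
\]
then $L$ is the split union of a possibly empty unlink with either $L'$ or the Hopf link.
\end{corollary}

For comparison, Binns' theorem treats the case $\rank\HFL(L)=2^{n-m}\rank\HFL(L')$. Corollary~\ref{cor:sublinks} also recovers the classifications of links of rank $2^{n-1}$, due to Ni~\cite[Proposition 1.4]{Ni14}, and of rank $2^n$, due to Kim~\cite[Theorem 1]{Kim}.

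Several ideas in the proofs come from earlier work. The use of twisted coefficients and homological actions to detect spheres follows Ni~\cite{Ni14}, Lipshitz-Sarkar~\cite{LS} and Wang~\cite{Wang21,Wang23}. The argument of Li-Xie-Zhang has a similar flavor. The basepoint maps we use were studied by Sarkar~\cite{Sar}, and our relation between them is a relative of relations of Baldwin-Levine~\cite{BL} and Zemke~\cite{Zem}. Hierarchies that avoid a boundary torus go back to Gabai~\cite{Gab87}, and are central to~\cite{LXZ,Bin}. The last step in recognizing horizontal cores is a theorem of Ni~\cite{Ni11}.

Section~\ref{sec:review} collects background and preparatory lemmas. We prove Theorem~\ref{thm:bound} in Section~\ref{sec:bound}. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main}, Theorem~\ref{thm:polytope} and Proposition~\ref{prop:counter}. Links in $S^3$ are treated in Section~\ref{sec:links}.

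\section{Sutured manifolds and twisted Floer homology}\label{sec:review}

\subsection{Sutured manifolds}
We use the terminology of~\cite{Gab83,Juh06,Juh08,Juh10}, and often omit sutures from the notation. We write $M_S$ for the result of decomposing $(M,\gamma)$ along $S$, and call $S$ \emph{taut} if $M_S$ is taut. We identify $H_2(M,\partial M)$ with $H^1(M)$.

A decomposing surface $S$ is \emph{groomed} if, for each component $V$ of $R(\gamma)$, the intersection $S\cap V$ consists either of parallel, coherently oriented, non-separating closed curves, or of arcs that meet each component of $\partial V$ with constant sign. It is \emph{nice} if it has no closed components, is in generic position along its boundary, and the closed curves in each $S\cap V$ are parallel, coherently oriented and boundary-coherent. A curve that is non-zero in $H_1(V)$ is always boundary-coherent. A groomed surface without closed components becomes nice after a small perturbation, which we make without comment.

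We need two facts due to Gabai.
\begin{enumerate}
\item[(G1)] If $M_S$ is taut, so is $M$~\cite[Lemma 0.4]{Gab87}. Hence any union of components of a taut surface is taut. Conversely, product disks and incompressible product annuli in a taut manifold are taut~\cite[Lemma 3.12]{Gab83}.
\item[(G2)] If $M$ is taut, possibly with toral sutures, then each non-zero class in $H_2(M,\partial M)$ is represented by a taut groomed surface~\cite[Lemma 0.7]{Gab87}.
\end{enumerate}

We will induct on the complexity that is used to show that sutured hierarchies terminate. A product disk is \emph{trivial} if it cuts off a product ball.

\begin{theorem}[Gabai, Scharlemann]\label{thm:complexity}
There is a complexity for connected taut sutured manifolds, with values in a well-ordered set, that has the following property. Let $S$ be a taut surface in $M$. Suppose either that $S$ is a non-trivial product disk, or that $M$ contains no non-trivial product disk and $S$ is connected and groomed with $[\partial S]\neq0\in H_1(\partial M)$. Then each component of $M_S$ has smaller complexity than $M$.
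\end{theorem}

See~\cite[Section 4]{Gab83} and~\cite[Section 4]{Sch}, in particular the proof of~\cite[Theorem 4.19]{Sch}. The same fact is used in~\cite[Theorem 2.9]{LXZ} and in~\cite{Bin}. We also need the following case of Ni's classification of surgeries between products.

\begin{theorem}[{\cite[Theorem 1.1]{Ni11}}]\label{thm:ni}
Suppose that surgery on a knot $J\subset F\times I$, along a slope at distance at least two from the meridian, yields a sutured manifold homeomorphic to $F\times I$. Then $J$ is isotopic to a simple closed curve in $F\times\{\frac12\}$.
\end{theorem}

\begin{definition}
A \emph{marked manifold} $(X,T)$ is a connected, taut, balanced sutured manifold $X$, together with a boundary torus $T\neq\partial X$ that carries exactly two sutures. It is \emph{horizontal} if, after forgetting the sutures on $T$, it is the exterior in a product sutured manifold $F\times I$ of a curve $c\times\{\frac12\}$, where $c$ does not bound a disk in $F$ and $T$ surrounds $c\times\{\frac12\}$.
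\end{definition}

In a marked manifold, $T$ is incompressible, no boundary component is a sphere, and the sutures on every boundary torus are essential. If $(X,T)$ is horizontal, then $H_2(X)$ is generated by $[T]$, since $H_2(F\times I)=0$. If $S$ is a taut nice surface in a marked manifold and is disjoint from $T$, then the component of $X_S$ containing $T$ is again marked.

\begin{lemma}\label{lem:avoid}
Let $(X,T)$ be marked. Every non-zero class $\xi\in H^1(X)$ with $\xi|_T=0$ is represented by a taut groomed surface disjoint from $T$.
\end{lemma}

\begin{proof}
Let $\gamma^T$ be the sutured structure obtained by declaring all of $T$ to be a toral suture. In an irreducible manifold in which $T$ is incompressible, $\gamma$ is taut if and only if $\gamma^T$ is. Indeed, the annuli $R(\gamma)\cap T$ and the torus $T$ have norm zero. Moreover, a surface homologous to $R(\gamma^T)$ in $H_2(X,\gamma^T)$ meets $T$ in a null-homologous multicurve, which can be removed by attaching disks and annuli without increasing the norm.

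Now apply (G2) to $(X,\gamma^T)$. A decomposing surface meets a toral suture in coherently oriented essential curves. Since $\xi|_T=0$, there are none. The decomposed manifold is taut with $T$ a toral suture, and hence also with the original sutures on $T$.
\end{proof}

\subsection{Sutured Floer homology}
Let $(\Sigma,\ba,\bb)$ be an admissible diagram for a balanced sutured manifold $(M,\gamma)$. Represent $\zeta\in H_1(M,\partial M)$ by a relative cycle on $\Sigma$. For a Whitney disk $\phi$, let $\partial_\alpha\phi$ be the part of the boundary of its domain that lies on $\ba$. Weighting $\phi$ by $t^{\zeta\cdot\partial_\alpha\phi}$ gives a complex over $\F[t^{\pm1}]$. Its homology over $\F(t)$ is denoted $\SFH_\zeta(M,\gamma)$. It is an invariant of $(M,\gamma,\zeta)$ and splits over relative $\spinc$ structures; see~\cite[Section 2]{Ni14} and~\cite[Section 2]{Wang23}. We also write $\zeta$ for the induced class in any decomposition of $M$.

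Setting $t=1$ recovers the untwisted complex. Thus in each $\spinc$ structure $\SFH_\zeta$ has the same Euler characteristic as $\SFH$, and at most the same rank. If $\zeta$ pairs trivially with $H_2(M)$, the weights can be removed by rescaling the generators, so the ranks are equal. Replacing $\zeta$ by $-\zeta$ does not change the rank.

Let $M(1)$ be the result of removing a ball from $M$ and placing one suture on the new sphere. For closed $M$ we put $\HF_\zeta(M)=\SFH_\zeta(M(1))$. Juh\'asz' formulas for product disks, disjoint unions and connected sums~\cite[Section 9]{Juh06} come from identifications of chain complexes, and hold with twisted coefficients. In particular, decomposing along a product disk does not change $\SFH_\zeta$. Suppose that $M$ and $Z$ are connected and that $\zeta$ is carried by closed curves in $M$. Then
\begin{equation}\label{eq:kunneth}
\rank\SFH_\zeta(M\#Z)=
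\begin{cases}
\rank\SFH_\zeta(M)\cdot\rank\HF(Z)&\text{if only $Z$ is closed,}\\
\rank\HF_\zeta(M)\cdot\rank\SFH(Z)&\text{if only $M$ is closed,}\\
2\rank\SFH_\zeta(M)\cdot\rank\SFH(Z)&\text{if neither is closed.}
\end{cases}
\end{equation}
If $M\#Z$ is balanced but its summands are not, then $\SFH(M\#Z)=0$, because the connected sum of admissible diagrams for the summands has no generators. An irreducible manifold with $\SFH\neq0$ is taut~\cite[Proposition 9.18]{Juh06}.

Let $S$ be a nice surface. If $M$ is strongly balanced, choose a trivialization $\tau$ of the boundary plane field, and set
\[
o_S(\s):=\tfrac12\big(\langle c_1(\s,\tau),[S]\rangle-c(S,\tau)\big),\qquad c(S,\tau)=\chi(S)+I(S)-r(S,\tau),
\]
as in~\cite[Section 3]{Juh08}. The terms $I(S)$ and $r(S,\tau)$ depend only on a neighborhood of $\partial S$. For $h\in H_1(M)$ we have $o_S(\s+h)=o_S(\s)+[S](h)$.

If $M$ is not strongly balanced, we first isotope $S$ so that each component of $\partial S$ crosses the sutures~\cite[Lemma 4.5]{Juh08}. We then attach product $1$-handles away from $S$ to make $M$ strongly balanced, and define $o_S$ there. This changes none of the Floer complexes involved. No handles need to be attached to boundary tori with essential sutures. When two surfaces are considered at once, we use the same handles and trivialization for both.

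\begin{theorem}[Juh\'asz, Ni]\label{thm:decomp}
Let $S$ be a nice surface in a balanced sutured manifold $M$, and let $\zeta\in H_1(M,\partial M)$. Then $\SFH_\zeta(M,\s)=0$ whenever $o_S(\s)<0$, and
\[
\SFH_\zeta(M_S)\cong\bigoplus_{o_S(\s)=0}\SFH_\zeta(M,\s).
\]
\end{theorem}

For $\zeta=0$ this is~\cite[Theorem 1.3 and Lemma 3.10]{Juh08} together with the adjunction inequality~\cite[Theorem 4.1]{Juh10}. Ni showed that Juh\'asz' identification of holomorphic disks preserves the numbers $\zeta\cdot\partial_\alpha\phi$~\cite[proof of Theorem 1.1]{Ni14}, which gives the twisted case; see also~\cite[Section 2.2]{Wang23}.

\begin{lemma}\label{lem:product}
If $M$ is taut and balanced, then $\SFH_\zeta(M)\neq0$ for every $\zeta$. If the rank is one, then $M$ is a product.
\end{lemma}

\begin{proof}
There is a sequence of nice decompositions from $M$ to a product~\cite[Theorem 8.2]{Juh08}, so the first claim follows from Theorem~\ref{thm:decomp}. If the rank is one, then the total Euler characteristic $\det(\alpha_i\cdot\beta_j)$ is $\pm1$. Thus $H_2(M,R_-(\gamma))=0$, and so $H_2(M)=0$. The twisting therefore has no effect, and $M$ is a product by~\cite[Theorem 9.7]{Juh08}.
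\end{proof}

\begin{lemma}\label{lem:width}
Let $S$ and $S'$ be nice surfaces in $M$ with $[S]+[S']=0\in H_2(M,\partial M)$. Then $o_S+o_{S'}$ is a constant, $w(S,S')$, and the following hold.
\begin{enumerate}
\item If $w(S,S')=0$, then $\SFH(M)\cong\SFH(M_S)$.
\item If $M$ is strongly balanced, $S'=-S$, and no component of $\partial S$ lies in $\gamma$, then $w(S,-S)=\frac12|\partial S\cap s(\gamma)|-\chi(S)$.
\item If $(M,T)$ is marked and $S$ and $S'$ are disjoint from $T$, then $w(S,S')$ is unchanged by Dehn filling $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant is $-\frac12(c(S,\tau)+c(S',\tau))$. If it vanishes, then $o_S\geq0$ and $-o_S=o_{S'}\geq0$ on the support of $\SFH(M)$, which proves (1). For (2), we have $I(\pm S)=-\frac12|\partial S\cap s(\gamma)|$ by~\cite[Lemma 3.9]{Juh08}, while $r(-S,\tau)=-r(S,\tau)$. For (3), the class $[S]+[S']\in H_2(M,\partial M\setminus T)$ is a multiple of $[T]$, so it vanishes in the filling. The numbers $c(S,\tau)$ and $c(S',\tau)$ are unaffected by the filling.
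\end{proof}

In particular, if $M$ is strongly balanced, then $\SFH(M)$ is unchanged by decomposition along a product annulus whose boundary curves are non-zero in $H_1(R(\gamma))$.

\section{A lower bound for the excess}\label{sec:bound}

Let $M$ be a connected balanced sutured manifold, and let $T$ be a boundary torus carrying exactly two sutures, both essential, of slope $\mu$. Fix an admissible diagram and a cycle $\zeta$ as above. Cap off the two components of $\partial\Sigma$ that lie on $T$ with disks, containing basepoints $w$ and $z$.

Let $C$ be the free $\F[t^{\pm1}]$-module on the generators of the diagram. Let $\partial_{a,b}\colon C\to C$ count, with weight $t^{\zeta\cdot\partial_\alpha\phi}$, the index one holomorphic disks $\phi$ that have $n_w(\phi)=a$ and $n_z(\phi)=b$ and avoid the remaining boundary of $\Sigma$. Each count is finite by admissibility. The map $\partial_{0,0}$ is the twisted sutured differential. The maps $\partial_{1,0}$ and $\partial_{0,1}$ reverse the $\Z/2$-grading and shift the relative $\spinc$ structure by $\mu$, in opposite directions. We write $\Phi$ and $\Psi$ for the maps that they induce on homology.

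\begin{lemma}\label{lem:clifford}
Suppose that $T\neq\partial M$. Then $\partial_{1,0}$ and $\partial_{0,1}$ are chain maps, and on $H_*(C,\partial_{0,0})$ we have
\[
\Phi^2=\Psi^2=0,\qquad \Phi\Psi+\Psi\Phi=1+t^{\pm\zeta\cdot T}.
\]
The maps associated to distinct tori commute.
\end{lemma}

\begin{proof}
We count the ends of the moduli spaces of index two disks with $n_w+n_z\leq2$. Their domains avoid some suture, so there are no sphere bubbles. The domain of a boundary degeneration is a sum of components of the complement of $\ba$, or of $\bb$, and these correspond to the components of $R(\gamma)$. The two annuli of $R(\gamma)\cap T$ give a component $A$ of the complement of $\ba$ and a component $B$ of the complement of $\bb$. Each contains both $w$ and $z$, and every other component meets the remaining boundary of $\Sigma$.

Boundary degenerations therefore occur only when $(n_w,n_z)=(1,1)$, and their domains are $A$ and $B$. Each of these has index two and contributes an odd number of ends at every generator. This is~\cite[Theorem 5.5]{OSlink}; see~\cite[Section 5]{AE} for sutured diagrams. The weight of $B$ is $1$, as $\partial_\alpha B=0$. The number $\zeta\cdot\partial_\alpha A$ is, up to sign, the signed count of endpoints of $\zeta$ on the two sutures of $T$, which is $\zeta\cdot T$. Thus
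\[
\partial_{1,0}\partial_{0,1}+\partial_{0,1}\partial_{1,0}+\partial_{0,0}\partial_{1,1}+\partial_{1,1}\partial_{0,0}=1+t^{\pm\zeta\cdot T}.
\]
For $(n_w,n_z)=(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$, all ends are broken disks. This shows that the maps are chain maps whose squares are null-homotopic. The same holds for classes with multiplicity one at one suture on each of two distinct tori, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $T_1,\dots,T_k$ be boundary tori as above, with suture slopes $\mu_i$, and suppose that $\zeta\cdot T_i\neq0$ for each $i$. Then there is a graded vector space $W$ such that $\SFH_\zeta(M)\cong W\otimes V_1\otimes\dots\otimes V_k$. Here $V_i$ has two generators, which have opposite $\Z/2$-gradings and whose $\spinc$ gradings differ by $\mu_i$.
\end{corollary}

\begin{proof}
Over $\F(t)$, the operator $\Phi_i\Psi_i+\Psi_i\Phi_i$ is a non-zero scalar. Hence $\SFH_\zeta(M)=\ker\Phi_i\oplus\Psi_i(\ker\Phi_i)$, and $\Psi_i$ is injective on $\ker\Phi_i$. The other operators preserve this splitting, so we can take $W=\bigcap_i\ker\Phi_i$.
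\end{proof}

We next relate $\Phi$ and $\Psi$ to the excess. In the following lemma, $Y$ is either a connected balanced sutured manifold or a closed manifold. The maps $\Phi$ and $\Psi$ are the untwisted ones, acting on $\SFH(Y(K))$, and $\mu$ is the meridian of $K$.

\begin{lemma}\label{lem:filling}
Let $K$ be a knot in $Y$.
\begin{enumerate}
\item We have $\rank\SFH(Y(K))-\rank\SFH_{[K]}(Y(1))=2k$, where $k$ is an integer with $k\geq\rank\Phi$ and $k\geq\rank\Psi$.
\item Each coset of $\Z\mu$ in $\spinc(Y(K))$ determines a $\spinc$ structure on $Y(1)$. The rank of $\SFH(Y(K))$ in the coset is at least the rank of $\SFH_{[K]}(Y(1))$ in that structure. Equality holds if $\mu$ has infinite order and at most one member of the coset supports $\SFH(Y(K))$.
\item If $Y$ is closed, $\SFH(Y(K))\neq0$ and $k=0$, then $K$ is rationally null-homologous.
\end{enumerate}
\end{lemma}

\begin{proof}
Capping off just one of the two sutures on $\partial_K$ gives a diagram for $Y(1)$. We may assume that both of these diagrams are admissible, by winding as in~\cite[Proposition 3.15]{Juh06} for each in turn. The winding takes place in a thin neighborhood of a set of arcs. It can be chosen to miss $w$, $z$ and a point in each existing region, so the second round does not spoil the first.

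Set $t=1$ and consider the differential $\partial_U=\sum_aU^a\partial_{a,0}$ over $\F[U]$. Join $w$ to $z$ by an arc in $A$ and by an arc in $B$, with $A$ and $B$ as in the proof of Lemma~\ref{lem:clifford}. Their union $\kappa$ is homologous to $\pm K$. The first arc misses $\ba$ and the second misses $\bb$, so $\kappa\cdot\partial_\alpha\phi=\pm(n_w(\phi)-n_z(\phi))$. Hence the homology of $\partial_U$ over $\F(U)$ is $\SFH_{\pm[K]}(Y(1))$.

Localize at the ideal $(U)$. By the Smith normal form, the complex is then a direct sum of rank one pieces with zero differential and rank two pieces $x\mapsto U^my$ with $m\geq0$. Let $k$ be the number of pieces with $m\geq1$. Comparing the homology at $U=0$ with that over $\F(U)$ gives the equation in (1). The rank of $\Phi$ is the number of pieces with $m=1$, so $k\geq\rank\Phi$. Exchanging $w$ and $z$ leaves the left-hand side of the equation unchanged, so $k\geq\rank\Psi$ too.

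The complex splits over cosets of $\Z\mu$, and the same argument applies to each summand. If $\mu$ has infinite order, each summand is a graded complex of $\F[U]$-modules, and the pieces may be chosen homogeneous. A piece with $m\geq1$ then contributes to two different members of the coset. This proves (2).

For (3), let $f(\s)=\rank\HF_{[K]}(Y,\s)$. The two $\spinc$ structures on $Y$ that $w$ and $z$ assign to a coset differ by $\mathrm{PD}[K]$. If $k=0$, then equality holds in (2) for every coset and both basepoints. So $f(\s)=f(\s+\mathrm{PD}[K])$ for all $\s$. As $f$ is non-zero and finitely supported, $[K]$ has finite order.
\end{proof}

When $Y$ is sutured, $Y(1)=Y\#S^3(1)$. Equation~\eqref{eq:kunneth} then shows that $2k=e(K)$. In particular, $e(K)$ is a non-negative even integer.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\mathcal O$ be the localization of $\F[t^{\pm1}]$ at the ideal generated by $\epsilon=1+t$. This is a discrete valuation ring with residue field $\F$. Put $H=H_*(C\otimes\mathcal O,\partial_{0,0})$, and let $E$ be the quotient of $H$ by its torsion submodule. Then $E$ is free of rank $N=\rank\SFH_\zeta(Y(K))$. Since $\zeta\cdot\partial_K$ is odd, Lemma~\ref{lem:clifford} gives
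\[
\Phi^2=\Psi^2=0,\qquad\Phi\Psi+\Psi\Phi=u\epsilon
\]
on $E$, where $u$ is a unit.

The submodules $E'=\ker\Phi$ and $E''=\ker\Psi$ are direct summands of $E$. Each has rank $N/2$, by the proof of Corollary~\ref{cor:factor}. The maps $\Psi\colon E'\to E''$ and $\Phi\colon E''\to E'$ have composite $u\epsilon$. Choose bases in which the first is diagonal, with entries $\epsilon^{m_i}$. The second is then diagonal with entries $u\epsilon^{1-m_i}$, so each $m_i$ is $0$ or $1$. It follows that the ranks of $\Phi$ and $\Psi$ on $E/\epsilon E$ add up to at least $N/2$.

Now $E/\epsilon E$ is a quotient of $H/\epsilon H$. The long exact sequence for multiplication by $\epsilon$ embeds $H/\epsilon H$ in $\SFH(Y(K))$. Both maps commute with $\Phi$ and $\Psi$. So the ranks of $\Phi$ and $\Psi$ on $\SFH(Y(K))$ also add up to at least $N/2$. By Lemma~\ref{lem:filling}(1),
\[
e(K)=2k\geq\rank\Phi+\rank\Psi\geq N/2.\qedhere
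\]
\end{proof}

\section{Knots of small excess}\label{sec:main}

By Theorem~\ref{thm:bound}, we need to understand marked manifolds of small twisted rank. We begin with the case in which a hierarchy avoiding $T$ can go no further.

\begin{lemma}\label{lem:base}
Let $(X,T)$ be marked, with $\zeta\cdot T\neq0$. Suppose that each class in $H^1(X)$ that vanishes on $T$ vanishes on $\partial X$. Then $\rank\SFH_\zeta(X)\geq4$, and if equality holds then $(X,T)$ is horizontal.
\end{lemma}

\begin{proof}
The image $\Lambda$ of $H^1(X;\Q)$ in $H^1(\partial X;\Q)$ is Lagrangian, so its dimension is the total genus of $\partial X$. By hypothesis it injects into $H^1(T;\Q)$. Since no boundary component is a sphere, $\partial X$ consists of $T$ and one other torus $T'$. The Lagrangian $\Lambda$ is the graph of a map $H^1(T;\Q)\to H^1(T';\Q)$ that reverses the cup product form, so $\Lambda$ also projects isomorphically to $H^1(T';\Q)$. Note that $\zeta\cdot T'=-\zeta\cdot T\neq0$.

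Suppose that $T'$ has more than two sutures. A boundary-parallel product annulus then splits off a solid torus with four longitudinal sutures, and removes two sutures from $T'$. The solid torus has rank two~\cite[Section 9]{Juh10}. By Theorem~\ref{thm:decomp}, the rank for $X$ is at least twice the rank for the manifold with fewer sutures. So it suffices to treat the case of two sutures on $T'$.

Let $\mu$ and $\mu'$ be the slopes of the sutures on $T$ and $T'$. Corollary~\ref{cor:factor} and Lemma~\ref{lem:product} show that the rank is a positive multiple of four. Suppose that it equals four. For suitable orientations of the slopes, the four generators then lie in gradings
\begin{equation}\label{eq:square}
\s_0,\quad\s_0+\mu,\quad\s_0+\mu',\quad\s_0+\mu+\mu'.
\end{equation}
Choose a class in $H^1(X)$ that is non-zero on both $\mu$ and $\mu'$. Represent it by a taut groomed surface, and discard the closed components to obtain a taut nice surface $S$. The numbers $a=[S](\mu)$ and $b=[S](\mu')$ are non-zero. Since $S$ is groomed, $\partial S$ crosses each suture with constant sign, and $|\partial S\cap s(\gamma)|=2|a|+2|b|$.

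The function $o_S$ takes its least value at just one of the four gradings~\eqref{eq:square}. Theorem~\ref{thm:decomp} and Lemma~\ref{lem:product} imply that this value is zero, that $X_S$ has twisted rank one, and that $X_S$ is a product. Each of the surfaces $R_\pm$ of $X_S$ is a copy of $S$ with some rectangles attached along one side. So $X$ fibers over the circle and $S$ is a union of fibers.

Consequently $X_{-S}$ is a product as well, and $o_{-S}$ also has least value zero on~\eqref{eq:square}. Therefore $w(S,-S)=|a|+|b|$. Lemma~\ref{lem:width}(2) now gives $\chi(S)=0$. Thus $X$ is an annulus bundle with two boundary components, that is, $X=T^2\times I$. This is horizontal, with $F$ an annulus.
\end{proof}

\begin{proposition}\label{prop:four}
Let $(X,T)$ be marked, with $\zeta\cdot T\neq0$. Then $\rank\SFH_\zeta(X)\geq4$, and if equality holds then $(X,T)$ is horizontal.
\end{proposition}

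\begin{proof}
We induct on the complexity of Theorem~\ref{thm:complexity}. The decompositions below avoid $T$, so they do not change $\zeta\cdot T$. We have two cases.

\medskip
\noindent\textbf{Case 1: $X$ contains a non-trivial product disk $D$.} The disk is disjoint from $T$, as $T$ is incompressible. Let $X_1$ be the component of $X_D$ containing $T$, and let $X_2$ be the other component, which may be empty. Then
\[
\rank\SFH_\zeta(X)=\rank\SFH_\zeta(X_1)\cdot\rank\SFH_\zeta(X_2)\geq4
\]
by induction and Lemma~\ref{lem:product}. If equality holds, then $X_1$ is horizontal and $X_2$ is a product or empty. We recover $X$ by attaching a product $1$-handle, so $X$ is horizontal.

\medskip
\noindent\textbf{Case 2: $X$ contains no non-trivial product disk.} By Lemma~\ref{lem:base}, we may assume that some class in $H^1(X)$ vanishes on $T$ but not on $\partial X$. Represent it as in Lemma~\ref{lem:avoid}, and let $S$ be a component of the surface with $[\partial S]\neq0\in H_1(\partial X)$. Then $S$ is non-separating, and $X_S$ is a marked manifold of smaller complexity. Hence
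\[
\rank\SFH_\zeta(X)\geq\rank\SFH_\zeta(X_S)\geq4.
\]
Suppose from now on that $\rank\SFH_\zeta(X)=4$. Then $X_S$ is horizontal, and $o_S=0$ on the entire support of $\SFH_\zeta(X)$.

We next find a nice surface in the opposite class. By Lemma~\ref{lem:avoid}, there is a taut groomed surface $G$ that represents $-[S]$ and is disjoint from $T$. Some component $G_0$ of $G$ has $[\partial G_0]\neq0$. The previous paragraph applies to $G_0$, so $X_{G_0}$ is horizontal and $H_2(X_{G_0})$ is generated by $[T]$. Each closed component of $G$ lies in $X_{G_0}$, and is therefore zero in $H_2(X,\partial X)$. Discarding these components leaves a taut nice surface $S'$ with $[S']=-[S]$.

By Lemma~\ref{lem:product} and Theorem~\ref{thm:decomp}, some $\s$ in the support of $\SFH_\zeta(X)$ has $o_{S'}(\s)=0$. Since $o_S(\s)=0$ as well, we obtain $w(S,S')=0$. Write $X(s)$ for the Dehn filling of $T$ along a slope $s$. Parts (1) and (3) of Lemma~\ref{lem:width} give
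\[
\SFH(X(s))\cong\SFH(X_S(s))\qquad\text{for every slope $s$.}
\]

Write $X_S$ as the exterior of $c\times\{\frac12\}$ in $F\times I$. Let $m$ be the meridian of this curve, let $\lambda$ be its surface framing, and put $s_n=m+n\lambda$. The filling $X_S(s_n)$ is obtained by cutting $F\times I$ along $F\times\{\frac12\}$ and regluing by a power of a Dehn twist, so it is a product. Thus $X(s_n)$ is taut, by (G1), and has sutured Floer homology of rank one. By Lemma~\ref{lem:product}, it is a product.

The surface $R_+$ of $X(s_n)$ does not depend on $n$, so $X(s_0)$ and $X(s_2)$ are homeomorphic as sutured manifolds. The slopes $s_0$ and $s_2$ are at distance two. By Theorem~\ref{thm:ni}, the core of the filling torus in $X(s_0)$ is isotopic to a curve in a level surface. This curve does not bound a disk in that surface, since $X$ is irreducible. Hence $(X,T)$ is horizontal.
\end{proof}

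For the converse direction of Theorem~\ref{thm:main}(2), we compute the excess in the horizontal case.

\begin{lemma}\label{lem:compute}
Let $c\subset F$ be a simple closed curve that does not bound a disk, with surface framing $\lambda$. Let $Y$ be the result of surgery on $c\times\{\frac12\}\subset F\times I$ along a slope $\mu$, let $K$ be the core, and put $p=|\mu\cdot\lambda|$. If $p=0$, then $e(K)\geq4$. If $p\geq1$, then $\rank\SFH(Y)=p$, $\rank\SFH(Y(K))=2p+2$, and $e(K)=2$.
\end{lemma}

\begin{proof}
We can reduce $F$ to an annular neighborhood of $c$ by cutting first along non-separating closed curves and then along arcs, all disjoint from $c$. The corresponding product annuli and disks change neither $\SFH(Y)$ nor $\SFH(Y(K))$, by Lemma~\ref{lem:width}. Call the resulting manifolds $Y_0$ and $X_0$. Then $X_0=T^2\times I$, with two sutures of slope $\lambda$ on one side and two of slope $\mu$ on the other, and it is taut. The manifold $Y_0$ is a solid torus with two sutures, each winding $p$ times around it.

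If $p=0$, then $Y_0$ is irreducible and not taut. So $\SFH(Y)=0$, and hence $\SFH_{[K]}(Y)=0$. Thus $e(K)=\rank\SFH(X_0)$, which is at least $4$ by Proposition~\ref{prop:four}.

Suppose that $p\geq1$. Then $Y$ is a rational homology product, so $H_2(Y)=0$ and twisting by $[K]$ has no effect. The group $\SFH(Y_0)$ has rank one in each of $p$ distinct $\spinc$ structures, and vanishes in the rest~\cite[Section 9]{Juh10}. Theorem~\ref{thm:bound} and Proposition~\ref{prop:four}, applied to the core of $Y_0$, give $\rank\SFH(X_0)\geq2p+2$.

It remains to prove the reverse inequality. By Corollary~\ref{cor:factor} and Lemma~\ref{lem:product}, the support of $\SFH(X_0)$ contains the vertices of a parallelogram $\Pi$ with sides $\lambda$ and $\mu$. Let $\xi\in H^1(X_0)$ be any primitive class that is non-zero on $\lambda$ and $\mu$. It is represented by a vertical annulus $S$ meeting the sutures minimally. Both $S$ and $-S$ decompose $X_0$ to a product. By Lemma~\ref{lem:width}(2), $w(S,-S)=|\xi(\lambda)|+|\xi(\mu)|$, which is the width of $\Pi$ in the direction $\xi$. Letting $\xi$ vary, Theorem~\ref{thm:decomp} shows that the support lies in $\Pi$ and that the rank at each vertex is one.

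Exactly $p+1$ cosets of $\Z\mu$ meet $\Pi$. The two outer cosets each meet it in two vertices, so each has rank two. Each of the others meets it in a single point. By Lemma~\ref{lem:filling}(2), the rank at such a point equals the rank of $\SFH(Y_0(1))$ in one $\spinc$ structure, which is at most two. Hence $\rank\SFH(X_0)\leq2p+2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw after Lemma~\ref{lem:filling} that $e(K)$ is a non-negative even integer. Write $Y(K)=X\#Z$, where $X$ is the prime summand containing $\partial_K$. Then $X$ is irreducible, and $Y=Y_1\#Z$, where $K\subset Y_1$ has exterior $X$. Since $\SFH(Y(K))\neq0$, the manifold $X$ is balanced, and $Z$ is balanced or closed. Put $\rho=\rank\HF(Z)$ if $Z$ is closed, and $\rho=2\rank\SFH(Z)$ otherwise. By~\eqref{eq:kunneth}, $\rank\SFH(Y(K))=\rho\cdot\rank\SFH(X)$. Hence $\rho\geq1$ and $X$ is taut.

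\medskip
\noindent\textbf{Case 1: $Y_1$ is closed.} Then $Z$ is not closed, so $\rho$ is even. Equation~\eqref{eq:kunneth} gives
\[
e(K)=\rho\cdot\big(\rank\HFK(Y_1,K)-\rank\HF_{[K]}(Y_1)\big).
\]
The second factor is even by Lemma~\ref{lem:filling}(1), so $e(K)$ is divisible by four. If $e(K)=0$, then $K$ is rationally null-homologous in $Y_1$ by Lemma~\ref{lem:filling}(3). The twisting then has no effect, and $K$ is Floer simple in $Y_1$.

\medskip
\noindent\textbf{Case 2: $Y_1$ has boundary.} Then $(X,\partial_K)$ is marked. Equation~\eqref{eq:kunneth} gives $e(K)=\rho\, e_1$, where $e_1$ is the excess of $K$ in $Y_1$. Let $\zeta$ be an arc from $\partial_K$ to $\partial Y_1$. By Theorem~\ref{thm:bound} and Proposition~\ref{prop:four},
\[
e_1\geq\tfrac12\rank\SFH_\zeta(X)\geq2.
\]
So $e(K)\geq2$. Suppose that $e(K)=2$. Then $\rho=1$, which means that $Z$ is closed and $\rank\HF(Z)=1$. Also $\rank\SFH_\zeta(X)=4$, so $X$ is horizontal. By Lemma~\ref{lem:compute}, the meridian of $K$ is not the surface framing. Thus $K$ is a horizontal core in $Y_1$.

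\medskip
This proves the forward implications in (1) and (2). The converses follow from~\eqref{eq:kunneth} and Lemma~\ref{lem:compute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Put $X=Y(K)$ and $d=d(Y,\gamma)$. Every closed surface in $Y$ has zero intersection number with $K$, so twisting by $[K]$ has no effect. By Lemma~\ref{lem:filling}, $\SFH(X)\neq0$, and so $(X,\partial_K)$ is marked. If $d\leq1$, the claim follows from Theorem~\ref{thm:bound} and Proposition~\ref{prop:four}. Assume that $d\geq2$.

Project $\spinc(X)$ to an affine space over $H_1(X;\R)/H_1(\partial_K;\R)=H_1(Y;\R)/\langle[K]\rangle$. Let $Q$ be the convex hull of the image of the support of $\SFH(X)$. By Lemma~\ref{lem:filling}(2), $Q$ contains the image of the support of $\SFH(Y)$. Thus $\dim Q\geq d-1$, and $Q$ has at least $d$ vertices.

Given a vertex $v$, choose a class $\xi\in H^1(X)$ that vanishes on $\partial_K$ and whose minimum on $Q$ is attained only at $v$. Represent $\xi$ as in Lemma~\ref{lem:avoid}. The closed components of the surface separate, so we may discard them. This gives a taut nice surface $S$ that represents $\xi$ and is disjoint from $\partial_K$.

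Let $\zeta$ be an arc from $\partial_K$ to $\partial Y$. Proposition~\ref{prop:four} and Lemma~\ref{lem:product} give $\rank\SFH_\zeta(X_S)\geq4$. By Theorem~\ref{thm:decomp}, the corresponding summand of $\SFH_\zeta(X)$ lies in $\spinc$ structures that minimize $\xi$ on the support of $\SFH(X)$. These project to $v$. Summing over the vertices gives $\rank\SFH_\zeta(X)\geq4d$, and Theorem~\ref{thm:bound} completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $K$ be a horizontal core in a solid torus $Y_0$ with $p\geq2$, so that $d(Y_0)=1$. By Theorem~\ref{thm:bound} and Proposition~\ref{prop:four}, its exterior has twisted rank four. For each $d\geq1$ there is a taut sutured handlebody $N$ whose sutured Floer homology has rank $d$ and is supported on the vertices of a $(d-1)$-simplex. One may take the handlebody associated in~\cite{JKR} to the plane bipartite graph $K_{2,d}$. Join $Y_0$ to $N$ by a product $1$-handle. In the resulting manifold $Y$ we have $e(K)=2d$, $d(Y)=d$ and $\rank\SFH_\zeta(Y(K))=4d$. So equality holds in both Theorem~\ref{thm:bound} and Theorem~\ref{thm:polytope}.
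\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $J=S^1\times\{*\}\subset T^3$. Its exterior is $S^1\times G$, where $G$ is a once-punctured torus, and its meridian is $\partial G$. Let $S$ be a copy of $G$ with boundary in $R_+$. Decomposing along $S$ or $-S$ gives $G\times I$ with three parallel sutures, which has rank two~\cite[Section 9]{Juh10}. By Lemma~\ref{lem:width}(2), $w(S,-S)=1$. So these two summands make up all of $\HFK(T^3,J)$, which has rank four. On the other hand, $\HF(T^3)$ has rank six~\cite{OSabs}.

Let $K_0$ be a horizontal core in a solid torus $Y_0$, with $p\geq1$ as in Lemma~\ref{lem:compute}. Let $K=K_0\#J$ in $Y=Y_0\#T^3$. The exterior $Y(K)$ is the union of the two irreducible exteriors along an incompressible annulus, so it is irreducible. In particular, $K$ does not lie in a closed summand of $Y$.

The boundary curves of this annulus are meridians. Placing one in $R_+$ and the other in $R_-$ makes it a product annulus, which decomposes $Y(K)$ into the two sutured exteriors. Lemmas~\ref{lem:width} and~\ref{lem:compute}, together with~\eqref{eq:kunneth}, give
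\[
\rank\SFH(Y(K))=4(2p+2),\qquad 2\rank\SFH(Y)=12p.
\]
For $p=2$ both numbers are $24$. For $p\geq3$, inequality~\eqref{eq:basic} itself fails.
\end{proof}

\section{The link Floer homology of links in $S^3$}\label{sec:links}

Recall that $\HFL(L)$ is the sutured Floer homology of the exterior $S^3(L)$, with two meridional sutures on each boundary torus~\cite[Proposition 9.2]{Juh06}. If $L$ has $n\geq2$ components, then the graded Euler characteristic of $\HFL(L)$ is $\Delta_L\prod_i(1-t_i)$, up to a unit~\cite{OSlink}.

\begin{proof}[Proof of Corollary~\ref{cor:links}]
The left-hand side of the inequality is the excess of $K$ in $S^3(L\setminus K)$. Let $\zeta$ be the sum of $n-1$ arcs, one from each other boundary torus to a fixed torus different from $\partial_K$. Then $\zeta$ has intersection number $\pm1$ with $\partial_K$, and non-zero intersection number with every boundary torus. Let $W$ be as in Corollary~\ref{cor:factor}, applied to all $n$ tori. Theorem~\ref{thm:bound} gives
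\[
e(K)\geq2^{n-1}\rank W.
\]
The graded Euler characteristic of $W$ is $\Delta_L$, up to a unit. Hence $\rank W\geq\|\Delta_L\|$, which is the first claim.

Since $L$ is non-split, $S^3(L)$ is taut, and $W\neq0$ by Lemma~\ref{lem:product}. It remains to show that $L$ is the Hopf link if $\rank W=1$. In that case $\Delta_L(1,\dots,1)=\pm1$, so $n=2$ by the Torres conditions~\cite{Tor}. Then $\rank\SFH_\zeta(S^3(L))=4$, and the exterior is horizontal by Proposition~\ref{prop:four}. Its boundary consists of tori, so $F$ is an annulus and the exterior is $T^2\times I$. Thus $L$ is the Hopf link.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sublinks}]
For an $n$-component link $L$, put $r(L)=2^{1-n}\rank\HFL(L)$, and put $r(\emptyset)=1$. By~\eqref{eq:kunneth}, $r$ is multiplicative under split union. Let $K$ be a component of $L$. Write $L$ as the split union of $L_1$ and $L_2$, where $L_1$ is non-split and contains $K$. Then
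\[
r(L)-r(L\setminus K)=r(L_2)\big(r(L_1)-r(L_1\setminus K)\big).
\]
The second factor is $0$ if $L_1$ is the unknot, and $1$ if $L_1$ is the Hopf link. Otherwise it is at least $2$. This follows from Corollary~\ref{cor:links} if $L_1$ has several components. If $L_1$ is a knot, it holds because a non-trivial knot has knot Floer homology of rank at least three~\cite{OSgenus}.

By induction on the number of components, $r=1$ for unlinks and $r\geq2$ for all other links. Adding a component therefore increases $r$ by at least $2$, with two exceptions. Adding a split unknot leaves $r$ unchanged. Turning an unlink into the split union of a Hopf link and an unlink increases $r$ by $1$.

The hypothesis says that $r(L)<r(L')+2$. So in building $L$ from $L'$ one component at a time, every step is exceptional, and at most one is of the second kind. The result follows.
\end{proof}

The first inequality of Corollary~\ref{cor:links} is an equality for every $n$ when $L$ is a linear chain of $n$ unknots and $K$ is an end component. Indeed, $\rank\HFL(L)=4^{n-1}$ and $\|\Delta_L\|=2^{n-2}$ for such a chain. The case $n=3$, with split unknots added, shows that the term $2^n$ in Corollary~\ref{cor:sublinks} cannot be increased. We have not determined the best bound in Corollary~\ref{cor:links} that depends on $n$ alone. In particular, we do not know whether every non-split $n$-component link has link Floer homology of rank at least $4^{n-1}$.

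\end{document}
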